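\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Representation by irrational quadratic forms]{Representation of quadratic forms by irrational quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a positive definite real $d\times d$ matrix which is not proportional to a rational one, and let $\Omega$ be a fixed box of symmetric $m\times m$ matrices. We prove that for $d\geq 2m+3$,
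$$
\#\{X\in\Z^{d\times m}: X^tQX\in T+\Omega\}\sim
c_{d,m}(\det Q)^{-\frac m2}(\det T)^{\frac{d-m-1}{2}}\vol(\Omega)
$$
as the minimum $\mu(T)$ of the reduced matrix $T$ tends to infinity, uniformly for $\det T\leq\mu(T)^{d-m-\varepsilon}$. The formula is false in general for $d=2m+2$. It holds for almost all $T$ once $d\geq m+2$, and this condition is also best possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation of one integral quadratic form by another is a classical subject. Let $Q$ and $T$ be positive definite symmetric matrices of sizes $d$ and $m$. Write $Q[X]=X^tQX$, and let
$$
\mu(T)=\min\{T[z]:0\neq z\in\Z^m\}.
$$
For integral $Q$ and $T$, Siegel \cite{Si} evaluated the number of solutions $X\in\Z^{d\times m}$ of $Q[X]=T$ on average over the genus of $Q$. Raghavan \cite{Ra} obtained an asymptotic formula for an individual $Q$ under the conditions
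\begin{equation}\label{rag}
d\geq 2m+3,\qquad \det T\ll\mu(T)^m.
\end{equation}
Hsia, Kitaoka and Kneser \cite{HKK} proved the local-global principle for $d\geq 2m+3$ and all $T$ of large minimum. Under further arithmetic conditions, homogeneous dynamics has since reached bounded $d-m$ (see \cite{EV}, \cite{ELMW}). A treatment by the classical circle method, in many more variables, is given in \cite{DH}.

We call $Q$ \emph{irrational} if it is not a real multiple of a rational matrix. Such a form has no genus, and one asks instead for $Q[X]$ to be close to $T$. For $m=1$, Davenport and Lewis \cite{DL} conjectured that the gaps between the values of $Q$ tend to zero when $d\geq5$. This was proved by Bentkus and G\"otze \cite{BG} for $d\geq 9$ and by G\"otze \cite{Go} for $d\geq5$. Buterus, G\"otze, Hille and Margulis \cite{BGHM} gave another proof, based on the height functions of Eskin, Margulis and Mozes \cite{EMM}.

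For $m\geq2$ we have a system of $m(m+1)/2$ quadratic inequalities. Indefinite forms were treated by Borel and Prasad \cite{BP} through unipotent flows in the orthogonal group, which are absent in the definite case. M\"uller's theorem \cite{Mu} on systems of $R$ real quadratic forms assumes that every form in the pencil has rank greater than $8R$, and here that would mean $d>4m(m+1)$. Our purpose is to prove the real analogue of Raghavan's theorem in the optimal number of variables.

Let $\mathcal S$ be the space of real symmetric $m\times m$ matrices, with the measure $\prod_{i\leq j}\mathrm ds_{ij}$. By a \emph{window} we mean a non-empty bounded open set $\Omega\subset\mathcal S$ whose boundary has measure zero. Put
\begin{align*}
r_Q(T,\Omega)&=\#\{X\in\Z^{d\times m}:Q[X]\in T+\Omega\},\\
\mathscr M_Q(T,\Omega)&=c_{d,m}(\det Q)^{-\frac m2}(\det T)^{\frac{d-m-1}{2}}\vol(\Omega),
\end{align*}
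where
$$
c_{d,m}=\prod_{j=0}^{m-1}\frac{\pi^{(d-j)/2}}{\Gamma((d-j)/2)}.
$$
The matrices $Q$ and $T$ are always real and positive definite, and \emph{reduced} means reduced in the sense of Minkowski.

\begin{theorem}\label{t1}
Let $d\geq 2m+3$ and let $Q$ be irrational. Fix a window $\Omega$ and a number $\theta<d-m$. Then, as $\mu(T)\to\infty$, we have
\begin{equation}\label{asy}
r_Q(T,\Omega)=(1+o(1))\mathscr M_Q(T,\Omega)
\end{equation}
uniformly for reduced $T$ with $\det T\leq\mu(T)^\theta$.
\end{theorem}

This range of $T$ contains the range \eqref{rag}. The number of variables cannot be lowered.

\begin{theorem}\label{t2}
Let $d=2m+2$ and let $\Omega$ be a window containing $0$. There is a dense set of irrational $Q$ for which $r_Q(T,\Omega)/\mathscr M_Q(T,\Omega)\to\infty$ along a sequence of reduced $T$ with $\mu(T)\to\infty$ and $\det T\ll\mu(T)^m$.
\end{theorem}

If the error is measured without reference to a basis, no condition on the determinant is needed. We get an analogue of the theorem of Hsia, Kitaoka and Kneser.

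\begin{theorem}\label{t3}
Let $d\geq 2m+3$, let $Q$ be irrational and let $\eta>0$. If $\mu(T)$ is large enough in terms of $Q$ and $\eta$, there is an $X\in\Z^{d\times m}$ such that
$$
\big|Q[Xz]-T[z]\big|\leq\eta\,\frac{T[z]}{\mu(T)}\qquad\text{for all }z\in\R^m.
$$
\end{theorem}

On average over $T$, about half as many variables suffice.

\begin{theorem}\label{t4}
Let $d\geq m+2$ and let $Q$ be irrational. For every window $\Omega$ and every compact set $\mathcal K\subset\mathcal S$ of positive definite matrices, we have
$$
\lim_{\lambda\to\infty}\int_{\mathcal K}
\left|\frac{r_Q(\lambda T,\Omega)}{\mathscr M_Q(\lambda T,\Omega)}-1\right|^2\dd T=0.
$$
\end{theorem}

\begin{remark}
The condition $d\geq m+2$ is necessary. For $d\leq m+1$, counting all $X$ of size $O(\sqrt\lambda)$ shows that, for large $\lambda$,
$$
\int_{\mathcal K}r_Q(\lambda T,\Omega)\dd T
\ll_{Q,\mathcal K}\lambda^{\frac{m(d-m-1)}{2}}\vol(\Omega)\leq\vol(\Omega).
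$$
So if $\Omega$ is small, then $r_Q(\lambda T,\Omega)=0$ for most $T\in\mathcal K$.
\end{remark}

\begin{remark}
We claim no novelty for $m=1$, for which see \cite{Go}, \cite{BGHM} and \cite{EMM}. We also note that Theorem \ref{t2} concerns the asymptotic formula only. It does not exclude that approximate representations exist for $d\leq 2m+2$.
\end{remark}

\begin{remark}
We do not prove \eqref{asy} for a fixed window when $\det T\geq\mu(T)^{d-m}$. At that point the main term falls below the expected number of representations of the last $(m-1)\times(m-1)$ block of $T$. These representations occur in our generating function as matrices $X$ with vanishing first column, and our estimates do not separate them from the others.
\end{remark}

We now describe the proof. By the circle method in the form of Davenport and Heilbronn, $r_Q(T,\Omega)$ is essentially an integral of a theta series over $\mathcal S$. As in \cite{Go} and \cite{BGHM}, Poisson summation bounds the square of this series by the height of a lattice in $\R^{2dm}$. The method of \cite{EMM} reduces the moments of the height to integrals
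$$
\int\|a_Pu_\alpha w\|^{-k/d}\dd\alpha ,
$$
where $w$ represents an arbitrary subspace of $\R^d\otimes\R^{2m}$ and $a_Pu_\alpha$ acts on the second factor (see Section 5). The main point is to estimate these with the sharp exponent. We degenerate the subspace to a direct sum of $d$ subspaces of $\R^{2m}$, so that H\"older's inequality leaves only the case $d=1$. That case reduces to matrix integrals of Hua's type. The degeneration is not uniform in $w$, but a subadditivity argument restores uniformity at the cost of a small power of $\det T$. This loss is removed in Section 4.

\medskip
\noindent{\bf Notation.}
We write $e(x)=e^{2\pi ix}$ and $\one$ for an identity matrix. Matrices carry the inner product $\langle Z,Y\rangle=\tr(Z^tY)$ with norm $\|\cdot\|$, and $|Z|$ is the largest absolute value of an entry. Exterior powers carry the induced Euclidean norms. The set $\mathcal U_0\subset\mathcal S$ consists of the matrices with entries in $[0,1]$. Implied constants may depend on $d$, $m$, $Q$, the exponent $k$ introduced below, and the small positive number $\varepsilon$.

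\section{Preliminaries on lattices and matrix integrals}

Let $\Lambda$ be a lattice in $\R^N$. For a sublattice $\Gamma$, let $\cov(\Gamma)$ be its covolume in its real span, with $\cov(\{0\})=1$. Define
$$
h_i(\Lambda)=\max_{\operatorname{rank}\Gamma=i}\cov(\Gamma)^{-1},\qquad
h(\Lambda)=\max_{0\leq i\leq N}h_i(\Lambda).
$$
We need two standard facts from the geometry of numbers (see \cite{Sch}, \cite{EMM}, \cite{BGHM}).

\begin{lemma}\label{gn}
{\rm(1)} Let $\lambda_1,\dots,\lambda_N$ be the successive minima of $\Lambda$ and let $C>0$. With constants depending only on $N$ and $C$, we have
$$
\sum_{v\in\Lambda}e^{-\pi\|v\|^2/2}\asymp\#\{v\in\Lambda:\|v\|\leq C\}
\asymp\prod_{i=1}^N\max(1,\lambda_i^{-1})\asymp h(\Lambda).
$$
{\rm(2)} If $\Gamma$ and $\Gamma'$ are primitive sublattices and $\Gamma''$ is the smallest primitive sublattice containing both, then
$$
\cov(\Gamma\cap\Gamma')\cov(\Gamma'')\leq\cov(\Gamma)\cov(\Gamma').
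$$
\end{lemma}

A reduced matrix $T=(t_{ij})$ satisfies (see \cite{Ca}, Chapter 12)
\begin{equation}\label{red}
\mu(T)=t_{11}\leq\dots\leq t_{mm},\qquad \det T\asymp t_{11}\cdots t_{mm}.
\end{equation}
In particular, the matrix $(t_{ij}/\sqrt{t_{ii}t_{jj}})$ lies in a fixed compact set of positive definite matrices.

If $G$ is a complex symmetric $p\times p$ matrix with positive definite real part and $k>p-1$, then (see \cite{Mui}, Theorem 2.1.11)
\begin{equation}\label{sieg}
c_{k,p}\int_{Y>0}e^{-\pi\tr(GY)}(\det Y)^{\frac{k-p-1}{2}}\dd Y=(\det G)^{-\frac k2}.
\end{equation}
The next lemma is a shifted variant of integrals evaluated by Hua \cite{Hua}.

\begin{lemma}\label{hua}
Let $0\leq l\leq\min(p,r)$, and let $\mathcal H$ be the space of real $p\times r$ matrices whose leading $l\times l$ block is symmetric. If $k>p+r-l$, then
$$
\sup_{H_0\in\R^{p\times r}}\int_{\mathcal H}\det\big(\one+(H+H_0)(H+H_0)^t\big)^{-\frac k2}\dd H<\infty.
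$$
\end{lemma}

\begin{proof}
We may assume $p,r\geq1$. By \eqref{sieg}, the integrand is a positive superposition of the Gaussians $\exp(-\pi\|Y^{1/2}(H+H_0)\|^2)$ with $Y>0$. On completing the square, we see that the integral of each of them over $\mathcal H$ is largest when $H_0=0$. So let $H_0=0$.

For a positive definite $p\times p$ matrix $G$ and $a>p$,
$$
\int_{\R^p}\det(G+zz^t)^{-\frac a2}\dd z
=(\det G)^{-\frac{a-1}{2}}\int_{\R^p}(1+\|z\|^2)^{-\frac a2}\dd z
\ll(\det G)^{-\frac{a-1}{2}}.
$$
We use this to integrate over the last $r-l$ columns of $H$, one at a time. Since $\det(\one+HH^t)=\det(\one+H^tH)$, we can then integrate in the same way over the last $p-l$ rows. There remains the integral of $\det(\one+S^2)^{-a/2}$ over symmetric $l\times l$ matrices $S$, where $a=k-(r-l)-(p-l)>l$. In terms of the eigenvalues of $S$, it is a constant multiple of
$$
\int_{\R^l}\prod_i(1+s_i^2)^{-\frac a2}\prod_{i<j}|s_i-s_j|\dd s
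\leq\int_{\R^l}\prod_i(1+s_i^2)^{-\frac{a-l+1}{2}}\dd s<\infty. \qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{t1}, \ref{t3} and \ref{t4}}

For a rational number $k\geq m+1$, let $\mathcal P_k$ be the set of matrices $P=\diag(P_1,\dots,P_m)$ with
$$
1\leq P_1\leq\dots\leq P_m,\qquad \det P\leq P_1^{2k-m}.
$$
It contains all scalar matrices $R\one$ with $R\geq1$. Let $D=\diag(g_1,\dots,g_m)$ with all $g_j\geq1$. All our estimates are uniform in $D$, and only Theorem \ref{t3} needs $D\neq\one$. Consider the dual lattices
$$
L=Q^{\frac12}\Z^{d\times m}D^{-1},\qquad L^*=Q^{-\frac12}\Z^{d\times m}D,
$$
and put $\Delta=\cov(L)=(\det Q)^{m/2}(\det D)^{-d}$. Our generating function is
$$
\vartheta(\alpha)=\frac{\Delta}{(\det P)^{d}}\sum_{Z\in L}e^{-\pi\|ZP^{-1}\|^2}
e\left(\tfrac12\tr(\alpha Z^tZ)\right),\qquad\alpha\in\mathcal S.
$$

On $V=\R^{d\times m}\times\R^{d\times m}$ we define the linear maps
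$$
a_P(Z,Y)=(ZP^{-1},YP),\qquad u_\alpha(Z,Y)=(Z,Y+Z\alpha).
$$
They have determinant one and satisfy
\begin{equation}\label{comm}
a_Pa_{P'}=a_{PP'},\qquad u_\alpha u_{\alpha'}=u_{\alpha+\alpha'},\qquad a_Pu_\alpha=u_{P\alpha P}\,a_P.
\end{equation}
For any diagonal $P$ with entries at least $1$, set
$$
\Psi_P(\alpha)=\frac{\Delta}{(\det P)^{d}}\,h\big(a_Pu_\alpha(L\times L^*)\big).
$$

\begin{lemma}\label{theta}
We have $|\vartheta(\alpha)|^2\ll\Psi_P(\alpha)$.
\end{lemma}

\begin{proof}
Write the two summation variables in $|\vartheta(\alpha)|^2$ as $U\pm Z/2$, where $Z\in L$ and $U\in L+Z/2$. Then
$$
|\vartheta(\alpha)|^2=\frac{\Delta^2}{(\det P)^{2d}}\sum_{Z}e^{-\pi\|ZP^{-1}\|^2/2}
\sum_{U}e^{-2\pi\|UP^{-1}\|^2}e(\langle Z\alpha,U\rangle).
$$
By Poisson summation, the inner sum is
$$
\ll\frac{(\det P)^d}{\Delta}\sum_{Y\in L^*}e^{-\pi\|(Y+Z\alpha)P\|^2/2}.
$$
Now apply Lemma \ref{gn} (1).
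\end{proof}

The proofs of the next two propositions are given in Section 4. Neither of them uses the irrationality of $Q$.

\begin{proposition}\label{weyl}
There is a constant $C_1=C_1(Q,m)\geq1$ with the following property. Let $P\in\mathcal P_k$, $1\leq K\leq P_1/C_1$ and $\Psi_P(\alpha)\geq1/K$. Then for each pair $i,j$ there is a $d\times d$ matrix $Q'$, whose entries are fractions with denominators at most $C_1K$, such that
$$
\left|\frac{\alpha_{ij}}{g_ig_j}Q-Q'\right|\leq\frac{C_1K}{P_iP_jg_ig_j}.
$$
\end{proposition}

\begin{proposition}\label{level}
Let $P\in\mathcal P_k$ and $K\geq1$, and let $\mathcal U$ be a translate of $\mathcal U_0$. Then
$$
\vol\{\alpha\in\mathcal U:\Psi_P(\alpha)\geq1/K\}\ll K^{\frac kd+\varepsilon}(\det P)^{-m-1}.
$$
\end{proposition}

Now let $Q$ be irrational, let $s\in\{1,2\}$, and suppose that
\begin{equation}\label{krange}
m+1\leq k<\frac{sd}{2}.
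\end{equation}
Let $\phi$ be a continuous function on $\mathcal S$, supported in $|\alpha|\leq A$ for some $A$. We change variables by $\beta=P\alpha P$, so that $\mathrm d\beta=(\det P)^{m+1}\mathrm d\alpha$, and put
$$
\mathscr F(\beta)=\phi(\alpha)\vartheta(\alpha),\qquad
\mathscr I(\beta)=\det(\one-i\beta)^{-\frac d2}.
$$
We claim that, as $P_1\to\infty$ with $P\in\mathcal P_k$,
\begin{equation}\label{conv}
\int_{\mathcal S}|\mathscr F(\beta)-\phi(0)\mathscr I(\beta)|^s\dd\beta\longrightarrow0.
\end{equation}

Fix $K\geq1$ and put $K'=C_1K/Q_{11}$. The lattice $LP^{-1}$ has a fundamental parallelepiped of diameter $O(1/P_1)$, and $\vartheta(\alpha)$ is the corresponding Riemann sum for
$$
\int_{\R^{d\times m}}e^{-\pi\|Z\|^2}e\left(\tfrac12\tr(\beta Z^tZ)\right)\dd Z=\mathscr I(\beta).
$$
Hence the integrand in \eqref{conv} tends to zero uniformly on the major arc $|\beta|\leq K'$.

Next suppose that $|\alpha|\leq A$ and $\Psi_P(\alpha)\geq1/K$. The matrices $Q'$ in Proposition \ref{weyl} then belong to a finite set independent of $P$ and $D$. Since $Q$ is irrational, every non-zero member of this set is at a positive distance from the line $\R Q$. So for large $P_1$ we have $Q'=0$ for all $i,j$, which gives $|\beta|\leq K'$. Thus $\Psi_P(\alpha)<1/K$ whenever $|\beta|>K'$ and $|\alpha|\leq A$. By Lemma \ref{theta}, Proposition \ref{level} and \eqref{krange},
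$$
\int_{|\beta|>K'}|\mathscr F(\beta)|^s\dd\beta
\ll_\phi\sum_{j\geq0}(2^jK)^{\frac kd-\frac s2+\varepsilon}\ll K^{-\delta}
$$
for some $\delta>0$. Finally, $|\mathscr I(\beta)|^s=\det(\one+\beta^2)^{-sd/4}$ is integrable by Lemma \ref{hua}, since $sd/2>m$. Letting first $P_1\to\infty$ and then $K\to\infty$, we obtain \eqref{conv}.

For $T_0\in\mathcal S$ and a bounded function $w$ on $\mathcal S$, define
$$
\mathscr R(T_0,w)=\frac{\Delta}{(\det P)^{d-m-1}}\sum_{Z\in L}e^{-\pi\|ZP^{-1}\|^2}w(Z^tZ-PT_0P).
$$
Let
$$
\rho(T_0)=c_{d,m}(\det T_0)^{\frac{d-m-1}{2}}e^{-\pi\tr T_0}
$$
for $T_0>0$, and $\rho(T_0)=0$ otherwise. Suppose that $w$ is integrable and has the form
\begin{equation}\label{band}
w(S)=\int_{\mathcal S}\phi(\alpha)e\left(\tfrac12\tr(\alpha S)\right)\dd\alpha,
\end{equation}
with $\phi$ as above. Then $\int w=2^m\phi(0)$ and
$$
\mathscr R(T_0,w)=\int_{\mathcal S}\mathscr F(\beta)e\left(-\tfrac12\tr(\beta T_0)\right)\dd\beta.
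$$
By \eqref{sieg} and Fourier inversion, the same transform of $\mathscr I$ is $2^m\rho$. Therefore \eqref{conv} gives
\begin{equation}\label{limit}
\mathscr R(T_0,w)\longrightarrow\rho(T_0)\int_{\mathcal S}w(S)\dd S.
\end{equation}
The convergence is uniform in $T_0$ if $s=1$. If $s=2$, it holds in $L^2(\mathrm dT_0)$ by Plancherel's theorem.

The indicator function $1_\Omega$ of a window lies between two real integrable functions $w^\pm$ of the form \eqref{band} with $\int(w^+-w^-)$ as small as we please. To see this, first place it between two functions in $C_c^\infty(\mathcal S)$ and truncate their Fourier transforms smoothly. This changes them by at most an arbitrarily small multiple of $\prod_{i\leq j}\psi(s_{ij})$, where
$$
\psi(x)=\frac{\sin^2\pi x}{x^2}+\frac{\cos^2\pi x}{(x-\frac12)^2}\asymp\frac1{1+x^2}.
$$
That product is itself of the form \eqref{band}, so the multiple may be added or subtracted. Since $\mathscr R(T_0,w)$ is monotone in $w$, \eqref{limit} holds for $w=1_\Omega$ too.

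If $Z=Q^{1/2}XD^{-1}$, then $Z^tZ=D^{-1}Q[X]D^{-1}$. If moreover $Z^tZ\in PT_0P+\Omega$, then $\|ZP^{-1}\|^2=\tr T_0+O_\Omega(P_1^{-2})$. As $\vol(D\Omega D)=(\det D)^{m+1}\vol(\Omega)$, we conclude that
\begin{equation}\label{final}
\frac{r_Q(T,D\Omega D)}{\mathscr M_Q(T,D\Omega D)}\longrightarrow1,\qquad\text{where }T=DPT_0PD.
\end{equation}
Here $T_0$ ranges over any compact set of positive definite matrices. The convergence is uniform if $s=1$, and in mean square if $s=2$.

For Theorem \ref{t1}, take $s=1$. Since $d\geq2m+3$ and $\theta<d-m$, there is a rational $k$ satisfying \eqref{krange} and $2k-m>\theta$. Put $D=\one$ and $P_j=\sqrt{t_{jj}}$. By \eqref{red}, $T_0$ stays in a compact set and $P\in\mathcal P_k$ once $\mu(T)$ is large. So \eqref{final} gives \eqref{asy}.

The assertion of Theorem \ref{t3} is invariant under $GL_m(\Z)$, so we may assume that $T$ is reduced. Take $s=1$, $k=m+1$, $P=\sqrt{\mu(T)}\,\one$ and $g_j=\sqrt{t_{jj}/\mu(T)}$. Again $T_0$ stays in a compact set, and $DT_0D=T/\mu(T)$. Choose $\Omega$ so that $|S[z]|\leq\eta T_0[z]$ for all $S\in\Omega$, all $z$ and all such $T_0$. By \eqref{final}, $r_Q(T,D\Omega D)>0$ for large $\mu(T)$, and any $X$ counted there has the required property.

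Theorem \ref{t4} is \eqref{final} with $s=2$, $k=m+1$, $D=\one$ and $P=\sqrt\lambda\,\one$.

\section{Proof of Propositions \ref{weyl} and \ref{level}}

We begin with Proposition \ref{weyl}. Put $M_i=P_ig_i$ and $\alpha^*=D^{-1}\alpha D^{-1}$. The non-zero vectors of $L^*P$ have length $\gg1$. So by Lemma \ref{gn} (1), there are $\gg(M_1\cdots M_m)^d/K$ matrices $X\in\Z^{d\times m}$ such that, for all indices,
$$
x_{ui}\ll M_i,\qquad \operatorname{dist}\big((QX\alpha^*)_{vj},\Z\big)\ll M_j^{-1}.
$$
Fix $i,j,u,v$ and put $\xi=Q_{vu}\alpha^*_{ij}$. By the pigeonhole principle, $\gg M_i/K$ of these matrices agree in all entries other than $x_{ui}$. Taking differences, we find $\gg M_i/K$ vectors of length $O(1)$ in the planar lattice
$$
\{(x/M_i,\,M_j(x\xi-y)):x,y\in\Z\}.
$$
Its covolume is $M_j/M_i$. If $\lambda_1$ is its first minimum, Lemma \ref{gn} (1) gives
$$
\frac{M_i}{K}\ll1+\frac1{\lambda_1}+\frac{M_i}{M_j}\leq\frac1{\lambda_1}+\frac{2M_i}{P_1}.
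$$
For $C_1$ large and $K\leq P_1/C_1$, this forces $\lambda_1\ll K/M_i$. Hence there are integers $(q,a)\neq(0,0)$ with $q\ll K$ and $q\xi-a\ll K/(M_iM_j)$. For $C_1$ large we have $|q\xi-a|<1$, so $q\neq0$. We take $Q'_{vu}=a/q$, and Proposition \ref{weyl} follows.

\medskip

Proposition \ref{level} rests on the following mean value estimate, which is proved in Section 5. From now on we write $\kappa=k/d$.

\begin{proposition}\label{mean}
For every lattice $\Lambda\subset V$ of covolume one and every $B\in\mathcal P_k$, we have
$$
\int_{\mathcal U_0}h(a_Bu_\alpha\Lambda)^{\kappa}\dd\alpha\ll(\det B)^{k-m-1+\varepsilon}h(\Lambda)^{\kappa}.
$$
\end{proposition}

Let $P'$ and $B$ be diagonal matrices with entries at least $1$. A \emph{$P'$-box} is a translate of $P'^{-1}\mathcal U_0P'^{-1}$. It has sides $1/(P'_iP'_j)$ and volume $(\det P')^{-m-1}$. We record three properties of $\Psi$:
\begin{gather}
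\Psi_{BP'}(\alpha)\leq\Psi_{P'}(\alpha),\label{mono}\\
\Psi_{P'}(\alpha)\asymp\Psi_{P'}(\alpha')\quad\text{if $\alpha$ and $\alpha'$ lie in one $P'$-box},\label{const}\\
\Psi_{\one}(\alpha)\ll1.\label{start}
\end{gather}
The first holds because $a_B^{-1}$ has norm at most $(\det B)^d$ on every exterior power of $V$. The second follows from \eqref{comm}. For the third, note that there are $O(1/\Delta)$ points $Z\in L$ with $\|Z\|\leq1$, and for each of them $O(1)$ points $Y\in L^*$ with $\|Y+Z\alpha\|\leq1$.

Let $\mathcal C$ be a $P'$-box, $\alpha_0\in\mathcal C$ and $B\in\mathcal P_k$. By \eqref{comm}, \eqref{const} and Proposition \ref{mean},
\begin{equation}\label{box}
\int_{\mathcal C}\Psi_{BP'}(\alpha)^\kappa\dd\alpha\ll(\det B)^{\varepsilon}(\det BP')^{-m-1}\Psi_{P'}(\alpha_0)^\kappa.
\end{equation}
In particular, by \eqref{start},
\begin{equation}\label{unit}
\int_{\mathcal U}\Psi_{B}(\alpha)^\kappa\dd\alpha\ll(\det B)^{-m-1+\varepsilon}.
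\end{equation}

Denote by $\mathcal E$ the set in Proposition \ref{level}, and let $R=\lceil C_2K\rceil$, where $C_2$ is large in terms of $Q$ and $C_1$. If $P_1\leq R^2$, then $\det P\leq R^{4k}$, and the proposition follows from \eqref{unit} with $B=P$.

Suppose that $P_1>R^2$. We use a gap principle in the spirit of \cite{BG}. Divide $\mathcal U$ into cubes $\mathcal C$ of side $R^{-2}$, and let $\alpha,\alpha'\in\mathcal E\cap\mathcal C$. For given $i,j$, apply Proposition \ref{weyl} to both points. The $(1,1)$ entries of the two rational matrices obtained differ by at most
$$
Q_{11}R^{-2}+2C_1KR^{-4}<(C_1K)^{-2},
$$
so they are equal. Consequently
$$
|\alpha_{ij}-\alpha'_{ij}|\leq\frac{2C_1K}{Q_{11}P_iP_j}\leq\frac{R^2}{P_iP_j}.
$$
Thus $\mathcal E\cap\mathcal C$ lies in a single $R^{-1}P$-box. If it is non-empty, pick a point $\alpha_0$ in it. We apply \eqref{box} with $P'=R^{-1}P$ and $B=R\one$, and then \eqref{mono} and \eqref{const}. This gives
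\begin{align*}
\vol(\mathcal E\cap\mathcal C)&\ll K^{\kappa+\varepsilon}(\det P)^{-m-1}\Psi_{R\one}(\alpha_0)^\kappa\\
&\ll K^{\kappa+\varepsilon}(\det P)^{-m-1}R^{m(m+1)}\int_{\mathcal C}\Psi_{R\one}(\alpha)^\kappa\dd\alpha.
\end{align*}
Summing over $\mathcal C$ and using \eqref{unit} with $B=R\one$, we obtain Proposition \ref{level}.

\section{Estimation of the mean value of the height}

It remains to prove Proposition \ref{mean}. We first treat a single subspace, with no claim of uniformity.

\begin{lemma}\label{vector}
Let $w\neq0$ be a decomposable element of an exterior power of $V$. For $P\in\mathcal P_k$, we have
$$
\int_{\mathcal U_0}\|a_Pu_\alpha w\|^{-\kappa}\dd\alpha\ll_w(\det P)^{k-m-1}.
$$
\end{lemma}

\begin{proof}
Let $W$ be the subspace represented by $w$. In this proof all implied constants may depend on $w$.

We first reduce to $d=1$. Separating the rows gives an orthogonal decomposition $V=V_1\oplus\dots\oplus V_d$ with $V_n\cong\R^m\times\R^m$. The map $g=a_Pu_\alpha$ acts on each $V_n$ as it does when $d=1$. Let $W_n$ be the projection to $V_n$ of $W\cap(V_1\oplus\dots\oplus V_n)$, and let $i_n=\dim W_n$. Write $w$ as the exterior product of a basis of $W$ adapted to this filtration. This basis is block triangular, so the orthogonal projection of $w$ to
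$$
\textstyle\bigwedge^{i_1}V_1\otimes\dots\otimes\bigwedge^{i_d}V_d
$$
is $w_1\otimes\dots\otimes w_d$, where $w_n\neq0$ represents $W_n$. The projection commutes with $g$, and hence $\|gw\|\geq\prod_n\|gw_n\|$. By H\"older's inequality,
$$
\int_{\mathcal U_0}\|a_Pu_\alpha w\|^{-\frac kd}\dd\alpha
\leq\prod_{n=1}^d\left(\int_{\mathcal U_0}\|a_Pu_\alpha w_n\|^{-k}\dd\alpha\right)^{\frac1d}.
$$
So we may assume that $d=1$ and $\kappa=k$.

Now $W\subset\R^m\times\R^m$ consists of pairs of row vectors. Let $A$ be its projection to the first factor, and define $C\subset\R^m$ by
$$
W\cap(0\times\R^m)=0\times C^\perp.
$$
The \emph{pivot} of a non-zero row vector is the position of its first non-zero entry. Let $I$, $J$ and $E_0$ be the sets of pivots occurring in $A$, $C$ and $A\cap C$. Then $E_0\subset E:=I\cap J$. Choose bases $(\xi_i)_{i\in I}$ of $A$ and $(\zeta_j)_{j\in J}$ of $C$, indexed by their pivots and with pivot entries $1$, such that $\xi_i=\zeta_i$ for $i\in E_0$. Choose $y_i$ with $(\xi_i,y_i)\in W$. Then
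$$
w=w_0\wedge\bigwedge_{i\in I}(\xi_i,y_i),
$$
where $w_0$ represents $0\times C^\perp$. For a set $F$ of indices, write $P_F=\prod_{i\in F}P_i$.

Put $x_i=P_i\xi_iP^{-1}$ and $c_j=P_j\zeta_jP^{-1}$. As $P_1\leq\dots\leq P_m$, these vectors are bounded. Each of the two systems has a unitriangular maximal minor. So they are bases of $AP^{-1}$ and $CP^{-1}$ whose Gram matrices have eigenvalues $\asymp1$. The multivector $a_Pu_\alpha w_0=a_Pw_0$ represents $0\times C^\perp P=0\times(CP^{-1})^\perp$, and by duality
$$
\|a_Pw_0\|\asymp\det P\cdot\Big\|\bigwedge_{j\in J}\zeta_jP^{-1}\Big\|\asymp\frac{\det P}{P_J}.
$$
Moreover,
$$
a_Pu_\alpha(\xi_i,y_i)=P_i^{-1}\big(x_i,\,P_i(y_i+\xi_i\alpha)P\big).
$$
In the exterior product with $a_Pw_0$, the vector $P_i(y_i+\xi_i\alpha)P$ matters only through its projection to $CP^{-1}$. This projection is described by the inner products with the $c_j$, which are
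$$
H_{ij}=P_iP_j\big(y_i\zeta_j^t+\xi_i\alpha\zeta_j^t\big),\qquad i\in I,\ j\in J.
$$
It follows that
\begin{equation}\label{norm}
\|a_Pu_\alpha w\|\asymp\frac{\det P}{P_IP_J}\det(\one+HH^t)^{\frac12}.
\end{equation}

The vectors $\xi_i$ $(i\in I)$ and $\zeta_j$ $(j\in J\setminus E_0)$ form a basis of $A+C$. Therefore the linear map $\alpha\mapsto(\xi_i\alpha\zeta_j^t)$, which does not depend on $P$, sends $\mathcal S$ onto the space of $I\times J$ matrices with symmetric $E_0\times E_0$ block. The image of the measure on $\mathcal U_0$ has bounded density and bounded support in that space. That space contains the space $\mathcal H$ of matrices with symmetric $E\times E$ block.

Multiplication of the $(i,j)$ entry by $P_iP_j$ preserves $\mathcal H$. Its Jacobian on $\mathcal H$ is the product of $P_iP_j$ over the unordered pairs $\{i,j\}$ with $i\in I$ and $j\in J$. This is at least $P_E^{\,n+1}$, where $n=\#(I\cup J)$. We integrate first over the cosets of $\mathcal H$. Since $n\leq m<k$, Lemma \ref{hua} and \eqref{norm} give
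$$
\int_{\mathcal U_0}\|a_Pu_\alpha w\|^{-k}\dd\alpha\ll\left(\frac{P_IP_J}{\det P}\right)^kP_E^{-n-1}.
$$

Divide the right side by $(\det P)^{k-m-1}$. In the quotient, the exponent of $P_l$ is
$$
\begin{cases}
m-n,&l\in E,\\
m+1-k\leq0,&l\in(I\cup J)\setminus E,\\
-(2k-m-1),&l\notin I\cup J.
\end{cases}
$$
So the quotient is at most $\big(P_EP_1^{-(2k-m-1)}\big)^{m-n}$. This equals $1$ if $n=m$. If $n<m$, then $E$ omits an index, so $P_E\leq\det P/P_1\leq P_1^{2k-m-1}$, and the quotient is again at most $1$.
\end{proof}

To iterate this bound we pass to discrete averages. A similar iteration, for singular systems of linear forms, is carried out in \cite{KKLM}. For an integral matrix $B\in\mathcal P_k$ and a function $F$ of multivectors or of lattices, put
$$
\mathscr A_BF(x)=(\det B)^{-k}\sum_\alpha F(a_Bu_\alpha x).
$$
Here $\alpha$ runs over the $(\det B)^{m+1}$ symmetric matrices with $\alpha_{ij}\in(B_iB_j)^{-1}\Z\cap[0,1)$. By \eqref{comm},
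$$
a_{B'}u_{\alpha'}a_Bu_\alpha=a_{BB'}u_{\alpha+B^{-1}\alpha'B^{-1}},
$$
and therefore $\mathscr A_B\mathscr A_{B'}=\mathscr A_{BB'}$. If $F=\|\cdot\|^{-\kappa}$ or $F=h^\kappa$, then \eqref{comm} also shows that
\begin{equation}\label{disc}
\mathscr A_BF(x)\asymp(\det B)^{m+1-k}\int_{\mathcal U_0}F(a_Bu_\alpha x)\dd\alpha,
\end{equation}
uniformly in $B$ and $x$.

\begin{lemma}\label{iter}
Fix an integral $B\in\mathcal P_k$. For all $j\geq0$ and all lattices $\Lambda\subset V$ of covolume one, we have
$$
\mathscr A_B^jh^\kappa(\Lambda)\ll_B2^{3\varepsilon j}h(\Lambda)^\kappa.
$$
\end{lemma}

\begin{proof}
Write $\mathscr A=\mathscr A_B$ and $F(w)=\|w\|^{-\kappa}$. Let $\sigma_j$ be the supremum of $\mathscr A^jF(w)$ over the compact set of decomposable unit multivectors of all degrees. By homogeneity, $\mathscr A^jF\leq\sigma_jF$ on all non-zero decomposable multivectors.

By Lemma \ref{vector} and \eqref{disc}, the sequence $\mathscr A^jF(w)$ is bounded for each fixed $w$. So each unit $w$ has an $l\geq1$ with $\mathscr A^lF(w)<2^{\varepsilon l}$. This is an open condition on $w$, so by compactness we may always take $l\leq l_0$ for some $l_0$. For $j>l_0$ we get
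$$
\mathscr A^jF(w)\leq\sigma_{j-l}\,\mathscr A^lF(w)\leq2^{\varepsilon l}\sigma_{j-l}.
$$
Hence
$$
2^{-\varepsilon j}\sigma_j\leq\max_{1\leq l\leq l_0}2^{-\varepsilon(j-l)}\sigma_{j-l},
$$
and $\sigma_j\ll_B2^{\varepsilon j}$ by induction. We fix $n$ so large that $\sigma_n\leq2^{2\varepsilon n}$ and $2^{\varepsilon n}\geq2$.

We now use the system of inequalities of Eskin, Margulis and Mozes \cite{EMM}. Put $N=2dm$. Let $\omega\geq1$ bound the norms of $g$ and $g^{-1}$ on all exterior powers, for each map $g$ occurring in $\mathscr A^n$. Let $0<i<N$, and let $\Gamma$ be a sublattice of rank $i$ with $\cov(\Gamma)^{-1}=h_i(\Lambda)$. It is primitive.

Suppose that every other primitive sublattice of rank $i$ has covolume at least $\omega^2\cov(\Gamma)$. Then $h_i(g\Lambda)=\cov(g\Gamma)^{-1}$ for all these $g$, and so $\mathscr A^nh_i^\kappa(\Lambda)\leq\sigma_nh_i(\Lambda)^\kappa$. In the opposite case, Lemma \ref{gn} (2) gives $h_i(\Lambda)^2\leq\omega^2h_{i-l}(\Lambda)h_{i+l}(\Lambda)$ for some $l\geq1$, while $h_i(g\Lambda)\leq\omega h_i(\Lambda)$. Thus in both cases
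\begin{equation}\label{system}
\mathscr A^nh_i^\kappa\leq2^{2\varepsilon n}h_i^\kappa
+\omega^{2\kappa}\max_{1\leq l\leq\min(i,N-i)}(h_{i-l}h_{i+l})^{\frac\kappa2}.
\end{equation}
For $i=0$ and $i=N$ we have $h_i=1$, and $\mathscr A^n1\leq1$ because $k\geq m+1$.

Put $\eta=(N\omega^{2\kappa})^{-1}$ and
$$
f_i=\eta^{i(N-i)}h_i^\kappa,\qquad f=\sum_{i=0}^Nf_i\asymp_B h^\kappa.
$$
Since
$$
\eta^{i(N-i)}(h_{i-l}h_{i+l})^{\frac\kappa2}=\eta^{l^2}(f_{i-l}f_{i+l})^{\frac12}\leq\eta f,
$$
we deduce from \eqref{system} that $\mathscr A^nf\leq(2^{2\varepsilon n}+1)f\leq2^{3\varepsilon n}f$. We iterate this, and use the trivial bound $\mathscr Af\ll_Bf$ for the at most $n-1$ remaining steps.
\end{proof}

We can now finish the proof of Proposition \ref{mean}. The vectors $(\log_2B_1,\dots,\log_2B_m)$ with $B\in\mathcal P_k$ form a rational polyhedral cone, because $k$ is rational. This cone is generated by finitely many non-zero integer vectors, which correspond to integral matrices $B^{(1)},\dots,B^{(r)}\in\mathcal P_k$ of determinant at least $2$. Hence every $B\in\mathcal P_k$ can be written as
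$$
B=B'B'',\qquad B''=(B^{(1)})^{j_1}\cdots(B^{(r)})^{j_r},
$$
where $j_1,\dots,j_r\geq0$ are integers and the diagonal entries of $B'$ lie between $1$ and $O(1)$. Applying Lemma \ref{iter} $r$ times, we get $\mathscr A_{B''}h^\kappa\ll(\det B)^{3\varepsilon}h^\kappa$. The map $a_{B'}$ changes $h$ by a bounded factor, so Proposition \ref{mean} follows from \eqref{disc}.

\section{Proof of Theorem \ref{t2}}

We first find integral matrices with unusually many representations by a sum of $d=2m+2$ squares. We then perturb the form, as is done for indefinite forms in \cite{EMM}, Theorem 2.2.

Put $\nu=m(m+1)/2$, and let $\delta(q)$ be the proportion of $d\times m$ matrices $X\bmod q$ with $X^tX\equiv0\pmod q$. For a prime $p\equiv1\pmod4$, orthogonality gives
$$
p^\nu\delta(p)=\sum_{S}\mathscr G(S)^d,\qquad
\mathscr G(S)=p^{-m}\sum_{z\in\mathbb F_p^m}e\left(\frac{S[z]}{p}\right),
$$
where $S$ runs over the symmetric $m\times m$ matrices over $\mathbb F_p$. On diagonalizing $S$ and evaluating the quadratic Gauss sums, we find that $\mathscr G(S)^2=p^{-\operatorname{rank}S}$. All terms are therefore positive. There are $p^m-1$ matrices $S$ of rank one, so
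$$
p^\nu\delta(p)\geq1+\frac{p^m-1}{p^{m+1}}\geq1+\frac1{2p}.
$$
By multiplicativity, $q^\nu\delta(q)$ is unbounded as $q$ runs over products of distinct primes $p\equiv1\pmod4$.

Let $\mathcal K\subset\mathcal S$ be a compact box with non-empty interior, consisting of reduced matrices. For $\lambda$ large in terms of $q$, there are $\gg\delta(q)\lambda^{dm/2}$ integral $X$ with $X^tX\in\lambda\mathcal K$ and $X^tX\equiv0\pmod q$. These give $\ll(\lambda/q)^\nu$ different matrices $X^tX$. Hence some $T\in\lambda\mathcal K$ satisfies
\begin{equation}\label{many}
\#\{X\in\Z^{d\times m}:X^tX=T\}\gg q^\nu\delta(q)(\det T)^{\frac{d-m-1}{2}},
\end{equation}
with a constant independent of $q$.

For $j\geq1$, let $\mathcal O_j$ be the set of positive definite $Q$ such that
$$
r_Q(T,\Omega)>j(\det T)^{\frac{d-m-1}{2}}
$$
for some $\lambda>j$ and some $T\in\lambda\mathcal K$. It is open, because $\Omega$ is open. Let $Q=G^tG$ with $G\in GL_d(\mathbb Q)$, and choose an integer $l\geq1$ such that $lG^{-1}$ is integral. Then $Q[lG^{-1}X]=l^2X^tX$. As $0\in\Omega$, \eqref{many} with a suitable $q$ shows that $Q\in\mathcal O_j$. Such forms are dense, so $\mathcal O_j$ is dense.

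The multiples of rational forms lie on countably many rays, each of which is nowhere dense. By Baire's theorem, the irrational forms in $\bigcap_j\mathcal O_j$ are dense. Every $T\in\lambda\mathcal K$ is reduced, with $\mu(T)\asymp\lambda$ and $\det T\asymp\lambda^m$. This proves Theorem \ref{t2}.

\end{document}
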